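\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\Del}{\Delta}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\est}{\varnothing}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Translation invariance in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 11B75; Secondary: 11P70, 20D60, 20F65}

\begin{document}
\baselineskip 16pt

\begin{abstract}
Call a group element $g$ an $m$-almost period of a finite set $A$ if
$|Ag\stm A|\le m$. We prove a Kneser-type theorem for almost periods, valid in
every group: all but at most $2m$ of them lie in a subgroup $H$ such that $A$
differs from a union of left $H$-cosets in $O(m\ln 2m)$ elements. Both bounds
are sharp. For the integers and the groups of prime order this recovers
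theorems of Konyagin--Lev, Lev, and Huicochea.

The result is the first case of an inverse theorem. If the bound $2m$ cannot
be replaced with $2m/n$, then the almost periods generate a finite-by-cyclic
or finite-by-dihedral group, and up to $O_n(m\ln 2m)$ elements, $A$ is a union
of cosets of this group and fewer than $n$ progressions. The threshold $2m/n$
is exact for every $n$. As an application, we obtain Kneser-type bounds in
arbitrary groups which use only two or three translates of $A$.
\end{abstract}

\maketitle

\section{Background and motivation}

Let $G$ be a multiplicatively written group with identity $e$. Given a finite
set $A\seq G$, an element $g\in G$, and an integer $m\ge 0$, we write
  $$ \Del_A(g):=|Ag\stm A|, \qquad S_m(A):=\{g\in G\colon \Del_A(g)\le m\}, $$
and call the elements of $S_m(A)$ the \emph{$m$-almost periods} of $A$. In the
abelian case these are the differences with at least $|A|-m$ representations
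in $A-A$. The function $\Del_A$ goes back to Erd\H os and Heilbronn
\cite{b:eh} and Olson \cite{b:o1}. Since $2\Del_A(g)=|A\triangle Ag|$, it has
the following properties:
\begin{itemize}
\item[P1.] $\Del_A(e)=0$ and $\Del_A(g^{-1})=\Del_A(g)$.
\item[P2.] $\Del_A(gg')\le\Del_A(g)+\Del_A(g')$.
\end{itemize}

How many almost periods can a set have, and which sets have many? A long
interval of integers has exactly $2m$ non-zero $m$-almost periods. Konyagin
and Lev showed that no set of integers does better, unless it is quite small.

\begin{theorem}[{\cite[Theorem~1]{b:kl}}]\label{t:kl}
For a suitable absolute constant $c>0$, the inequality
$\max_{b\in B}\Del_A(b)\ge|B|$ holds whenever $A\subset\Z$ is finite with
$|A|>1$, and $B$ is a non-empty set of fewer than $c|A|/\ln|A|$ positive
integers.
\end{theorem}

Lev \cite{b:l} transferred this to the group $\Z/p\Z$ of prime order, for sets
with $|A|<p/2$, $B\cap(-B)=\est$, and $|B|<\sqrt{p/8}$. The last restriction
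was later removed by Huicochea \cite{b:h}. For generators of a finite cyclic
group, a lemma of Hamidoune, Llad\'o, and Serra \cite[Lemma~3.1]{b:hls} gives
the same bound in the narrower range $|B|\le\sqrt{|A|}$.

These results are counterparts of the Cauchy--Davenport inequality, in that
their assumptions keep subgroups out of the picture. For sumsets one has, in
addition, Kneser's theorem \cite{b:k}, which accounts for subgroups, and the
inverse theorems of Vosper and Freiman. Our aim is to supply both kinds of
statement for almost periods, without assuming commutativity.

\section{The main result}

For a subgroup $H\le G$, let
  $$ \rho_H(A):=\sum_{gH}\min\{|gH\cap A|,\,|gH\stm A|\}, $$
with the sum taken over the left cosets of $H$. This is the least number of
elements to be added or removed in order to turn $A$ into a union of such
cosets.

\begin{theorem}\label{t:kneser}
There is an absolute constant $C$ such that for any group $G$, finite set
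$A\seq G$, and integer $m\ge1$, one can find a subgroup $H\le G$ with
  $$ |S_m(A)\stm H|\le 2m \quad\text{and}\quad \rho_H(A)\le Cm\ln 2m. $$
\end{theorem}

Suppose, for instance, that
\begin{equation}\label{e:nosub}
  \text{every non-trivial subgroup of $G$ has at least $2|A|$ elements,}
\end{equation}
as is the case if $G$ is torsion-free, or if $G=\Z/p\Z$ and $|A|<p/2$. Then
$\rho_H(A)=|A|$ for all $H\ne\{e\}$. Hence, if $|A|>Cm\ln2m$, then $A$ has at
most $2m$ non-trivial $m$-almost periods. This contains Theorem~\ref{t:kl} and
its prime-order versions.

To state the inverse theorem we need a definition. Let $K\le G$, let $H\le K$
be finite, and let $t\in K$. We call $(K,H,t)$ a \emph{necklace} if $H$ has a
subgroup $H_0$ of index $1$ or $2$, normal in $K$, such that
  $$ K=\langle t\rangle H, \qquad \langle t\rangle\cap H\seq H_0, \qquad
       rtr^{-1}\in t^{-1}H_0 \ \text{ for all } r\in H\stm H_0. $$
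Thus $K/H_0$ is cyclic or dihedral, and the cosets $t^jH$ partition $K$ and
are arranged in a cycle or along a line. A \emph{progression} of the necklace
is a set of the form $g\{e,t,\dotsc,t^{l-1}\}H$, with $g\in G$ and $l\ge1$.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $A$ be a
finite subset of a group $G$, let $m,n\ge1$ and $0\le w\le m$ be integers, and
put
  $$ S:=S_m(A), \qquad K:=\langle S\rangle, \qquad
                                    L:=(2n)^C\,m\ln\frac{4m}{w+1}. $$
Then at least one of the following holds:
\begin{itemize}
\item[(i)] there is a subgroup $H\le K$ with $|S\stm H|\le 2m/n+w$ and
  $\rho_H(A)\le L$;
\item[(ii)] there is a necklace $(K,H,t)$ with $|H|\le(2n)^Cm$ such that $A$
  differs in at most $L$ elements from a union of some left cosets of $K$ and
  at most $n-1$ progressions of the necklace.
\end{itemize}
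\end{theorem}

For $n=1$, conclusion (ii) implies (i) with $H=K$, so Theorem~\ref{t:kneser}
is the case $n=1$, $w=0$. Under assumption \eqref{e:nosub}, the case $w=0$
reads as follows. If $|A|>(2n)^Cm\ln4m$ and $A$ has more than $2m/n$
non-trivial $m$-almost periods, then they are all powers of a single element
$t$, and up to $(2n)^Cm\ln4m$ elements, $A$ is a union of at most $n-1$
progressions with ratio $t$. In particular, more than $m$ non-trivial almost
periods force $A$ to be essentially one progression.

The threshold $2m/n$ cannot be lowered. Let $n\mid m$, and let $A\subset\Z$
consist of $n$ intervals of length $\ell$, separated by gaps of length at
least $\ell$, where $\ell$ is large. Then $A$ has exactly $2m/n$ non-zero
$m$-almost periods. Also $\Del_A(g)\ge\min\{n|g|,\ell\}$ for all $g\in\Z$,
whereas (ii) would give $\Del_A(jt)\le(n-1)j+2L$ for all $j\ge1$.

The logarithm is necessary too, already for $n=1$. Following \cite{b:kl}, let
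$q=2^k$ with $k\ge2$, and let
  $$ A_0:=\bigcup_{0\le i<k}\,[iq,(i+1)q-2^i)\cap\Z. $$
Then $|A_0|=(k-1)q+1$, and a direct count gives $\Del_{A_0}(g)\le q-1$ for
$|g|\le q$. For an integer $v\ge1$ put $A:=\{va+i\colon a\in A_0,\ 0\le i<v\}$,
$m:=v(q-1)$, and $w:=2v-1$. Since
$\Del_A(vg+i)=(v-i)\Del_{A_0}(g)+i\Del_{A_0}(g+1)$ for $0\le i\le v$, the set
$A$ has more than $2m+w$ non-zero $m$-almost periods, while $|A|$ has the
order of magnitude of $L$.

The proof of Theorem~\ref{t:main} is elementary and effective, although we
make no attempt to optimize the constants. It uses neither Theorem~\ref{t:kl}
nor rectification. In Section~\ref{s:tools} we show that linear growth at a
single scale produces a necklace. In Section~\ref{s:proof} we cut the necklace
into windows and count the defects of $A$ in them. The idea that defects must
multiply geometrically from one block to another, which is responsible for the
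logarithm, originates in \cite{b:kl}. Section~\ref{s:appl} treats product
sets.

\section{The toolbox}\label{s:tools}

The first two lemmas are standard averaging and packing arguments.

\begin{lemma}\label{l:avg}
Let $A\seq G$ be finite, let $K\le G$, and suppose that $N:=\rho_K(A)>0$. Then
at most $2N$ elements $g\in K$ satisfy $\Del_A(g)\le N/2$, and some $g\in K$
satisfies $\Del_A(g)\ge N/2$.
\end{lemma}

\begin{proof}
Complementing $A$ inside a finite left coset of $K$ does not affect the values
of $\Del_A$ on $K$. We can thus assume that $A$ fills at most half of each
coset, so that $|A|=N$. The first assertion now follows from
$\sum_{g\in G}|A\cap Ag|=N^2$, and it implies the second one if $K$ is
infinite. If $K$ is finite, the second assertion follows from
  $$ \sum_{g\in K}|A\cap Ag|=\sum_{gK}|A\cap gK|^2\le\frac12\,N|K|. \qedhere $$
\end{proof}

For the rest of this section, $K$ is a group generated by a finite set $S$
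with $e\in S=S^{-1}$, and $S^a$ is the set of all products of $a$ elements of
$S$. We write $\|y\|$ for the word length of $y\in K$, and let
$\dist(y,z):=\|y^{-1}z\|$. This metric is left-invariant, and the ball of
radius $a$ about $y$ is $yS^a$. A \emph{geodesic} is a map $\gamma$ from an
interval of integers to $K$ with $\dist(\gamma(i),\gamma(j))=|i-j|$.

\begin{lemma}\label{l:pack}
If $S^R\ne K$, then $|S^a|\le 4a|S^R|/R$ for all integers $1\le a\le R$.
\end{lemma}

\begin{proof}
We can assume that $a\le R/4$. There is a geodesic $\gamma$ on $[0,R]$ with
$\gamma(0)=e$. The balls $\gamma((2a+1)i)S^a$ with $0\le i\le(R-a)/(2a+1)$ are
disjoint subsets of $S^R$, and there are at least $R/(4a)$ of them.
\end{proof}

The next lemma is a finitary form of the classical description of groups of
linear growth. It is akin to the theorem of DeVos and Mohar \cite{b:dm} on
ring-like graphs, and to the structure theory of polynomial growth
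\cite{b:bgt,b:tt}. What matters for us is that the scale $R$ depends on
$\lambda$ polynomially, and does not depend on $|S|$ at all. The signed count
$F$ in the proof is a local version of a familiar device from the theory of
two-ended graphs; compare the function $\beta$ in \cite{b:dm}.

\begin{lemma}\label{l:neck}
There is an absolute constant $C_1$ with the following property. Suppose that
$\lambda\ge1$, that $R\ge(2\lambda)^{C_1}$ is an integer, and that $S^R\ne K$
and $|S^R|\le\lambda R|S|$. Then there are a necklace $(K,H,t)$, with its
subgroup $H_0$, and positive integers $D$ and $h\le\frac14(2\lambda)^{C_1}$
such that
\begin{itemize}
\item[(a)] $t^jH\seq S^h$ whenever $|j|\le D$;
\item[(b)] every element of $S$ lies either in $t^jH_0$ with $|j|\le D$, or in
  $t^j(H\stm H_0)$ with $0\le j\le D$;
\item[(c)] if $H\ne H_0$, then $H\stm H_0$ contains an element $r\in S$.
\end{itemize}
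\end{lemma}

\begin{proof}
\emph{Step 1: a scale at which $K$ looks like a line.} Fix a geodesic $\gamma$
on $[-R/2,R/2]$ with $\gamma(0)=e$. Define $a_0:=1$ and
$a_{i+1}:=1000(2a_i+1)+a_i$, so that $2a_{i+1}+1=2001(2a_i+1)$. As long as
$a_{i+1}\le R/2$, the $2001$ balls of radius $a_i$ about the points
$\gamma((2a_i+1)j)$ with $|j|\le1000$ are disjoint subsets of $S^{a_{i+1}}$.
If some element of length at most $2000a_i$ is at distance greater than $2a_i$
from $\gamma$, then we can add one more ball, and therefore
  $$ \frac{|S^{a_{i+1}}|}{2a_{i+1}+1}
                   \ge \frac{2002}{2001}\cdot\frac{|S^{a_i}|}{2a_i+1}. $$
The ratio $|S^a|/(2a+1)$ equals $|S|/3$ for $a=1$, and by Lemma~\ref{l:pack}
it is at most $2\lambda|S|$ for $a\le R$. So this can happen for only
$O(\ln2\lambda)$ initial values of $i$. If $C_1$ is large enough, we obtain an
integer $\delta=4a_i$ with $1000\delta\le(2\lambda)^{C_1}$ such that every
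$y\in S^{500\delta}$ is within distance $\delta/2$ of some point
$\gamma(u(y))$. We choose $u$ so that $u(\gamma(j))=j$. Then
\begin{equation}\label{e:u}
  \big|\,|u(y)-u(z)|-\dist(y,z)\,\big|\le\delta \qquad (y,z\in S^{500\delta}).
\end{equation}

\emph{Step 2: orientation.} Let $g\in S^{100\delta}$, and put
$f(y):=u(gy)-u(g)$ for $y\in S^{400\delta}$. By \eqref{e:u}, the quantities
$|f(y)-f(z)|$ and $|u(y)-u(z)|$ differ by at most $2\delta$. Take
$z:=\gamma(400\delta)$ and let $\eps(g)\in\{\pm1\}$ be the sign of $f(z)$, so
that $|\eps(g)f(z)-u(z)|\le2\delta$. If $y\in S^{300\delta}$, then
$|f(y)|,|u(y)|\le301\delta$. Hence the numbers $\eps(g)(f(z)-f(y))$ and
$u(z)-u(y)$ are both positive, and so they differ by at most $2\delta$. This
gives
\begin{equation}\label{e:quasi}
  |u(gy)-u(g)-\eps(g)u(y)|\le4\delta
                       \qquad (g\in S^{100\delta},\ y\in S^{300\delta}).
\end{equation}
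For $g,g'\in S^{50\delta}$, expanding $u(gg'\gamma(100\delta))$ in two ways by
means of \eqref{e:quasi}, we get
$100\delta\,|\eps(gg')-\eps(g)\eps(g')|\le16\delta$. Thus
\begin{equation}\label{e:eps}
  \eps(gg')=\eps(g)\eps(g') \qquad (g,g'\in S^{50\delta}).
\end{equation}

\emph{Step 3: an exact coordinate.} Let $\sigma(y):=1$ if $u(y)>0$, and
$\sigma(y):=-1$ otherwise. For $g\in S^{100\delta}$ and $y\in S^{200\delta}$
put $\sigma_g(y):=\eps(g)\sigma(g^{-1}y)$, and define
  $$ F(g):=\sum_{y\in S^{200\delta}}\big(\sigma(y)-\sigma_g(y)\big). $$
Applying \eqref{e:quasi} with $g^{-1}y$ in place of $y$, we see that
\begin{equation}\label{e:sign}
  \sigma_g(y)\ \text{is the sign of}\ u(y)-u(g)
                            \quad\text{whenever}\quad |u(y)-u(g)|>4\delta.
\end{equation}
In particular, only elements with $\|y\|\le\|g\|+6\delta$ contribute to
$F(g)$. Summing the identity
  $$ (\sigma-\sigma_{gg'})(y)
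            =(\sigma-\sigma_g)(y)+\eps(g)\,(\sigma-\sigma_{g'})(g^{-1}y) $$
over $y\in S^{150\delta}$, we therefore obtain
\begin{equation}\label{e:F}
  F(gg')=F(g)+\eps(g)F(g') \qquad (g,g'\in S^{50\delta}).
\end{equation}
Furthermore, for $g,g'\in S^{100\delta}$,
\begin{equation}\label{e:mono}
  u(g)\ge u(g')+9\delta \quad\text{implies}\quad F(g)>F(g').
\end{equation}
Indeed, \eqref{e:sign} shows that in this case $\sigma_g\le\sigma_{g'}$
everywhere, with strict inequality at $\gamma(u(g')+4\delta+1)$.

\emph{Step 4: the necklace.} Let $F_0$ be the largest value of $F(g)$ over all
$g\in S^2$ with $\eps(g)=1$. For such $g$ we have $F(g^{-1})=-F(g)$, so the
smallest value is $-F_0$. By \eqref{e:mono} and \eqref{e:u}, the set
  $$ P:=\{g\in S^{100\delta}\colon \eps(g)=1,\ |F(g)|\le F_0\} $$
is contained in $S^{12\delta}$. Consequently, \eqref{e:eps} and \eqref{e:F}
apply to all the products formed below. They show that
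$H_0:=\{g\in P\colon F(g)=0\}$ is a subgroup normalized by $S$, and hence
normal in $K$. If we had $F_0=0$, then $K$ would equal $H_0$ or $H_0\cup rH_0$
with some $r\in S$, contrary to $S^R\ne K$. So $F_0>0$.

Choose $t\in P$ with $F(t)$ positive and as small as possible. If $g\in P$ and
$F(g)>0$, then $t^{-1}g\in P$ and $F(t^{-1}g)=F(g)-F(t)$. Iterating, and
passing to inverses, we find that $F_0=DF(t)$ with an integer $D\ge1$, and that
  $$ P=\bigcup_{|j|\le D}t^jH_0, \qquad F=jF(t)\ \text{ on }\ t^jH_0. $$
If $\eps=1$ on all of $S$, then $S\seq P$, and we take $H:=H_0$.

Otherwise, among the elements $r\in S$ with $\eps(r)=-1$ choose one with
$F(r)$ minimal. Both $r^2$ and $(rt)^2$ lie in $H_0$. Hence
$H:=H_0\cup rH_0$ is a subgroup, and $r$ inverts $t$ modulo $H_0$. Since
$tH_0\ne t^{-1}H_0$, we have $r\notin\langle t\rangle H_0$. If $g\in S$ and
$\eps(g)=-1$, then $gr\in P$ and $F(gr)=F(g)-F(r)\ge0$, whence
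$g\in t^j(H\stm H_0)$ with $0\le j\le D$.

In both cases $(K,H,t)$ is a necklace satisfying (b) and (c), and (a) holds
with $h:=13\delta$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Write $N:=\rho_K(A)$. If $|S|<m/n$, then (i) holds with $H=\{e\}$. If
$N<8(32n)^{C_1}m$, then (i) holds with $H=K$, provided that $C$ is large. We
therefore assume that
\begin{equation}\label{e:standing}
  |S|\ge m/n \quad\text{and}\quad N\ge8(32n)^{C_1}m.
\end{equation}
Everything up to and including Lemma~\ref{l:round} depends on
\eqref{e:standing} only, and will be used again in Section~\ref{s:appl}.

Let $R:=\lfloor N/(4m)\rfloor$. By P2 we have $\Del_A\le N/4$ on $S^R$, so
Lemma~\ref{l:avg} gives $S^R\ne K$ and $|S^R|\le2N\le16Rm$. By
Lemma~\ref{l:pack},
\begin{equation}\label{e:growth}
  |S^a|\le64am \qquad (1\le a\le R).
\end{equation}
Apply Lemma~\ref{l:neck} with $\lambda=16n$ to obtain $H,H_0,t,D$, and
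$h\le\frac14(32n)^{C_1}\le R/4$. Put
  $$ T:=\langle t\rangle H_0, \qquad \iota:=[H:H_0]=[K:T], \qquad
                                      W:=\bigcup_{|j|<4D}t^jH. $$
By (a), $W\seq S^{4h}\ne K$. Hence the order of $t$ modulo $H_0$ is at least
$8D$. We say that the elements of $t^jH_0$ with $|j|<4D$ have \emph{exponent}
$j$. From (a), \eqref{e:growth}, and Lemma~\ref{l:avg} we get
\begin{equation}\label{e:H}
  D|H|\le32hm \quad\text{and}\quad \rho_H(A)\le2hm.
\end{equation}

Choose a representative $g$ of each left coset of $K$. The coset splits into
the \emph{beads} $gt^iH$, ordered cyclically or linearly by $i$. Partition it
into \emph{windows}, each made of at least $2D$ and at most $4D$ consecutive
beads. By \eqref{e:H}, a window has at most $128hm$ elements. A window is
\emph{black} if more than half of it lies in $A$, and \emph{white} otherwise.
The \emph{defects} of a black window are its elements outside $A$, and those
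of a white window are its elements in $A$. Let $\eta(X)$ be the number of
defects of the window $X$.

There are at least $\eta(X)|X|/2\ge\eta(X)D|H|$ pairs $(y,z)$ with
$y\in X\cap A$ and $z\in X\stm A$, and each of them has $y^{-1}z\in W$. The
number of such pairs over all windows is thus at most
$\sum_{g\in W}\Del_A(g)\le8D|H|\cdot4hm$. It follows that
\begin{equation}\label{e:total}
  \sum_X\eta(X)\le32hm.
\end{equation}

For an integer $s\ge0$, call $X$ \emph{$s$-clean} if $\eta(X)\le s$. An
\emph{$s$-transition} is an ordered pair $(X,Y)$ of $s$-clean windows of
different colors such that $Y$ is the first $s$-clean window after $X$ in its
coset. Let $\theta(s)$ be the number of $s$-transitions. All but finitely many
windows are white and have no defects, so $\theta(s)$ is finite and even.

Let $d\in T$ have exponent $j\in[1,D]$. On each coset $gK$ define
$\psi_d(y):=yd$ if $y\in gT$, and $\psi_d(y):=yd^{-1}$ otherwise. Then
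$\psi_d$ maps every bead bijectively onto the bead $j$ places further on. We
call $y$ a \emph{$d$-break} if exactly one of $y$ and $\psi_d(y)$ lies in $A$.
There are precisely $2\Del_A(d)$ such breaks.

\begin{lemma}\label{l:trans}
If $(X,Y)$ is an $s$-transition and $d$ has exponent $j\in[1,D]$, then at
least $j|H|-2s$ of the $d$-breaks lie in the last $j$ beads of $X$ or strictly
between $X$ and $Y$.
\end{lemma}

\begin{proof}
Start from each of the $j|H|$ elements of the last $j$ beads of $X$, and
iterate $\psi_d$ until $Y$ is reached. The resulting paths are disjoint. All
but at most $2s$ of them have no defect at either end, and each such path has
one end in $A$ and the other outside $A$.
\end{proof}

Note that the regions in Lemma~\ref{l:trans} belonging to distinct
$s$-transitions are disjoint.

\begin{lemma}\label{l:round}
If all but $k$ windows are $s$-clean, then $A$ differs in at most
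$32(4k+1)hm$ elements from a union of left cosets of $K$ and $\theta(s)/2$
progressions.
\end{lemma}

\begin{proof}
Give every window which is not $s$-clean the color of the nearest preceding
$s$-clean window, or make it white if its coset contains no $s$-clean window.
The union of the black windows then has the required form. By \eqref{e:total},
it differs from $A$ in at most $32hm+128hmk$ elements.
\end{proof}

In view of \eqref{e:H}, we can assume that $|S\stm H|>2m/n+w$, and we shall
deduce (ii). Let $B_1$ be the set of elements of $S\cap T$ with positive
exponent. If $\iota=2$, let $B_2:=(S\stm(T\cup H))\,r$ with $r$ as in (c);
otherwise let $B_2:=\est$. By (b), both sets consist of elements with
exponents in $[1,D]$, and since $S=S^{-1}$, we have
  $$ |S\stm H|=2|B_1|+|B_2|. $$
Also, $\Del_A\le m$ on $B_1$ and $\Del_A\le2m$ on $B_2$. Hence one of the
pairs $(B,m')=(B_1,m)$ and $(B,m')=(B_2,2m)$ satisfies
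\begin{equation}\label{e:B}
  \iota|B|>\frac{m'}n+\frac w2, \qquad \Del_A(d)\le m' \quad (d\in B).
\end{equation}
At most $j|H_0|$ elements of $B$ have exponent $j$ or less. Therefore the
$i$th largest exponent $j$ of an element of $B$, counted with multiplicity,
satisfies
\begin{equation}\label{e:top}
  j|H|\ge\iota(|B|-i+1).
\end{equation}

Suppose that $\theta(s)\ge2n$. Applying Lemma~\ref{l:trans} to an element of
$B$ with the largest exponent, we get $2m'\ge2n(\iota|B|-2s)$. By \eqref{e:B}
this yields $4s>w$; that is,
\begin{equation}\label{e:slarge}
  \theta(s)\ge2n \quad\text{implies}\quad s\ge(w+1)/4.
\end{equation}
We claim that, moreover,
\begin{equation}\label{e:key}
  \theta(s)\ge2n\ \text{ and }\ s\le|B|/2 \quad\text{imply}\quad
                            \sum_{X\colon\eta(X)\le s}\eta(X)\le24ns.
\end{equation}

To see this, note that $s\ge1$ by \eqref{e:slarge}, and let $B^*$ consist of
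$2s$ elements of $B$ with the largest exponents. For $d\in B^*$ of exponent
$j$, call a $d$-break \emph{inner} if it lies in an $s$-clean window, but not
in the last $j$ beads of that window. By Lemma~\ref{l:trans}, \eqref{e:top},
and \eqref{e:B}, the number of $d$-breaks which are not inner is at least
  $$ 2n(\iota|B|-6s)>2m'-12ns. $$
So there are at most $12ns$ inner $d$-breaks for each $d\in B^*$, and at most
$24ns^2$ altogether.

On the other hand, let $y$ be a defect of an $s$-clean window $X$. As $X$ has
at least $2D$ beads, for every $d\in B^*$ we can step from $y$ to $\psi_d(y)$
or to $\psi_d^{-1}(y)$ without leaving $X$. The $2s$ elements $yd^{\pm1}$ so
obtained are distinct, since the exponents lie in $[1,D]$. At least $s$ of
them are not defects, and each of these gives an inner $d$-break, namely $y$
or $\psi_d^{-1}(y)$. For a fixed $d$, different defects give different breaks.
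Hence the total number of inner breaks is at least
$s\sum_{\eta(X)\le s}\eta(X)$, and \eqref{e:key} follows.

Now put $s_0:=\lfloor|B|/2\rfloor$. By \eqref{e:growth} we have
$s_0\le|S|/2\le32m$. Let $s_1$ be the largest integer in $[0,s_0]$ with
$\theta(s_1)<2n$, which exists by \eqref{e:slarge}. We count the windows which
are not $s_1$-clean.

If $\eta(X)>s_0$, then $\eta(X)>|B|/2>m/(4n)$, and by \eqref{e:total} there
are at most $128hn$ such windows. If $s_1<\eta(X)\le s_0$, then
$s/2<\eta(X)\le s$ for one of the numbers $s=\lfloor s_0/2^i\rfloor$
exceeding $s_1$. Each of these numbers satisfies $\theta(s)\ge2n$, and so by
\eqref{e:key} it accounts for at most $48n$ windows. By \eqref{e:slarge}, there
are at most $1+\log_2(128m/(w+1))$ such numbers. Thus all but
  $$ O\Big(hn\ln\frac{4m}{w+1}\Big) $$
windows are $s_1$-clean. Since $\theta(s_1)/2\le n-1$ and $h\le(32n)^{C_1}$,
Lemma~\ref{l:round} and \eqref{e:H} give (ii), for $C$ large enough. This
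proves Theorem~\ref{t:main}.

\section{An application: Kneser's bound with two or three translates}
\label{s:appl}

Bollob\'as, Leader, and Tiba \cite{b:blt} asked how many elements of $B$ are
needed to reach the Cauchy--Davenport bound for $|A+B|$. They showed that
three suffice in $\Z$ if $|B|\le|A|$, and in $\Z/p\Z$ if $|B|\le c|A|$ and,
say, $|A|<p/2$. Fox, Luo, Pham, and Zhou \cite{b:flpz} settled the case
$|A|=|B|\le cp$. As noted in \cite{b:blt}, Theorem~\ref{t:kl} and its
prime-order versions show that two elements suffice if $|B|<c|A|/\ln|A|$. We
extend the unbalanced statements to all groups. Our method does not reach the
balanced case, as the next theorem says nothing for $|A|\le C|B|$.

\begin{theorem}\label{t:translates}
There is an absolute constant $C$ such that for any finite, non-empty subsets
$A$ and $B$ of a group $G$ the following hold.
\begin{itemize}
\item[(i)] There are $b_1,b_2\in B$ and a subgroup $H\le G$ with
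  $$ |Ab_1\cup Ab_2|\ge|A|+|B|-|H|, \qquad \rho_H(A)\le C|B|\ln(2|B|). $$
\item[(ii)] There are $b_1,b_2,b_3\in B$ and a subgroup $H\le G$ with
  $$ |Ab_1\cup Ab_2\cup Ab_3|\ge|A|+|B|-|H|, \qquad \rho_H(A)\le C|B|. $$
\end{itemize}
\end{theorem}

Here $H$ may be infinite, in which case the content of the statement is the
bound on $\rho_H(A)=|A|$.

\begin{proof}[Proof of (i)]
We have $|Ab_1\cup Ab_2|=|A|+\Del_A(b_1b_2^{-1})$. Let $m$ be the maximum of
$\Del_A$ on $BB^{-1}$. If $m\ge|B|$, take $H=\{e\}$, and if $m=0$, take
$H=\langle BB^{-1}\rangle$. Otherwise, Theorem~\ref{t:kneser} gives a subgroup
$H_1$ with $|BB^{-1}|\le2m+|H_1|$ and $\rho_{H_1}(A)=O(|B|\ln(2|B|))$.

By a theorem of Olson \cite{b:o2}, for any finite, non-empty $X,Y\seq G$ there
are a non-empty set $Z\seq XY$ and a subgroup $H_2$ such that
$|Z|\ge|X|+|Y|-|H_2|$, and either $H_2Z=Z$ or $ZH_2=Z$. We apply this with
$X=B$ and $Y=B^{-1}$. Then $H_2\seq ZZ^{-1}\cup Z^{-1}Z\seq S_{2m}(A)$, and so
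$\rho_{H_2}(A)\le4m$ by Lemma~\ref{l:avg}. Since $2m\ge2|B|-|H_1|-|H_2|$, we
can take $H$ to be the larger of $H_1$ and $H_2$.
\end{proof}

\begin{proof}[Proof of (ii)]
As in \cite{b:blt}, we use two extreme elements of $B$ and a random third one.
Let $m:=|B|$, $S:=S_m(A)$, and $K:=\langle S\rangle$. We can assume that
$BB^{-1}\seq S$, as otherwise $H=\{e\}$ works. In particular, $|S|\ge m$. We
can also assume that $N:=\rho_K(A)>Cm$, as otherwise $H=K$ works. For $C$
large, \eqref{e:standing} then holds with $n=1$, and we adopt the notation of
Section~\ref{s:proof}. Here $h$ is bounded by a constant independent of $C$,
and $\rho_H(A)\le2hm$.

The set $B$ meets at most $\iota$ right cosets of $T$. Let $B'$ be its largest
intersection with one of them, so that $|B'|\ge m/\iota$. All elements of
$B'B'^{-1}\seq S\cap T$ have exponents in $[-D,D]$. Translating $B$ on the
right, we can therefore assume that $e\in B'$ and that the exponents of the
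elements of $B'$ lie in $[0,l]$, where $l\le D$ is the exponent of some
$d\in B'$. Then $(l+1)|H|\ge\iota|B'|\ge m$, and it suffices to find $b\in B'$
with
\begin{equation}\label{e:goal}
  \Del_A(d)+|Ab\stm(A\cup Ad)|\ge l|H|.
\end{equation}
We can assume that $l\ge1$, whence $l|H|\ge m/2$.

Call a window \emph{tame} if it and its two neighbors have the same color, and
each of the three has at most $m/24$ defects. By \eqref{e:total}, at most
$768h$ windows have more than $m/24$ defects. By Lemma~\ref{l:trans} applied
to $d$, we have $\theta(\lfloor m/24\rfloor)\le2m/(m/2-m/12)<5$. So all but
$O(1)$ windows are tame. Let $E$ be the total number of defects in the tame
windows, and put $s:=\lfloor E/8\rfloor$. Fewer than eight tame windows have
more than $s$ defects, so all but $O(1)$ windows are $s$-clean. Since $N>Cm$,
Lemma~\ref{l:round} shows that $\theta(s)\ge2$ if $C$ is large enough.

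Call a defect $y$ of a tame black window \emph{isolated} if $yd$ and $yd^{-1}$
both lie in $A$, and let $I$ be the number of isolated defects. Adding them
all to $A$ destroys $2I$ of the $d$-breaks, creates no new ones, and creates
no new defects. The proof of Lemma~\ref{l:trans}, applied to the enlarged set
and to two of the original $s$-transitions, thus gives
\begin{equation}\label{e:iso}
  \Del_A(d)\ge l|H|-2s+I.
\end{equation}

Let $y$ be any of the remaining $E-I$ defects of the tame windows. For
$b\in B'$, the elements $yb$, $ybd^{-1}$, $yb^{-1}$, and $ydb^{-1}$ lie in the
window of $y$ or in one of its neighbors. These three windows contain at most
$m/8\le|B'|/4$ defects in all.

If the window of $y$ is white, then $y\in A$. For at least half of all
$b\in B'$, neither $yb$ nor $ybd^{-1}$ lies in $A$, and then
$z:=yb\in Ab\stm(A\cup Ad)$. If the window of $y$ is black, then, as $y$ is
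not isolated, some $z\in\{y,yd\}$ lies outside $A\cup Ad$. For at least half
of all $b\in B'$ we have $zb^{-1}\in A$, and again $z\in Ab\stm(A\cup Ad)$.

For a fixed $b$, an element $z$ arises in this way from at most two defects
$y$, since the color of the window of $zb^{-1}$ tells which of the two cases
occurs. Consequently, $|Ab\stm(A\cup Ad)|\ge(E-I)/4$ for some $b\in B'$. In
view of \eqref{e:iso} and $E\ge8s$, this proves \eqref{e:goal}.
\end{proof}

Finally, we consider the restricted products studied, in groups of prime
order, in the last section of \cite{b:l}. Forbidding one element of $A$ for
each $b\in B$ costs at most one product per translate. Under assumption
\eqref{e:nosub}, the subgroup of Theorem~\ref{t:translates} is trivial as soon
as $\rho_H(A)<|A|$. We arrive at the following estimates, which apply, in
particular, in all torsion-free groups.

\begin{theorem}
There is an absolute constant $c>0$ such that the following holds. Let $A$ and
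$B$ be finite, non-empty subsets of a group satisfying \eqref{e:nosub}, with
$|A|>1$, and let $\tau\colon B\to A$ be any mapping. Then the set
  $$ \{ab\colon a\in A,\ b\in B,\ a\ne\tau(b)\} $$
has at least $|A|+|B|-3$ elements if $|B|<c|A|/\ln|A|$, and at least
$|A|+|B|-4$ elements if $|B|<c|A|$.
\end{theorem}

\end{document}
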